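# The optimal maximal load in allocations with bounded memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $n$ balls are allocated online to $n$ bins, each ball is offered $k$ random bins, and the algorithm has $m$ bits of memory. Alon, Gurel-Gurevich and Lubetzky located the threshold for a bounded maximal load at $km=\Theta(n)$. Below the threshold, their lower bounds on the load are at most logarithmic in $n/(km)$, whereas their upper bound is linear in it.

We determine the optimal load up to an absolute constant factor. For all $k\ge2$ and $m\ge2\log_2n$ it has order
$$\min\Big\{1+\frac n{km}+\frac{\log\log n}{\log k},\ \frac{\log n}{\log\log n}\Big\}.$$
Once $n/(km)\ge C\frac{\log n}{\log\log n}$, it is asymptotic to the load of a random allocation. If $km\le n/\log^5n$, no algorithm improves on a random allocation even by one ball. This answers a question that those authors asked for $km=\sqrt n$. Finally, we prove their conjectured lower bound $(1+o(1))\frac{\log(n/km)}{\log\log(n/km)}$ in their relaxed model, where memory is replaced by advice, and show that it is sharp in that model.

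## 1. Introduction

When $n$ balls are thrown independently and uniformly into $n$ bins, the fullest bin holds $(1+o(1))\frac{\log n}{\log\log n}$ balls with high probability (w.h.p.), that is, with probability tending to $1$ as $n\to\infty$ [7]. Azar, Broder, Karlin and Upfal [4] showed that if each ball is offered $k\ge2$ independent uniform bins and takes the least loaded one, the maximal load falls to $\frac{\log\log n}{\log k}+O(1)$.

This rule has to remember the loads. Alon, Gurel-Gurevich and Lubetzky [1] studied what can be done with only $m$ bits of memory, and found that the answer is governed by
$$R=\frac n{km}.$$
Their main theorem states that, for $k=\Omega(\log n)$ and $m=\Omega(\log^2n)$, a bounded load can be achieved w.h.p. if $R=O(1)$ and cannot if $R\to\infty$. For large $R$ their algorithm has load $O(R)$, while their lower bounds are
$$\Omega(\log\log R)\qquad\text{and}\qquad(1+o(1))\frac{\log(n/m)}{\log\log(n/m)+\log k}.\tag{1.1}$$
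They conjectured a lower bound of $(1+o(1))\frac{\log R}{\log\log R}$. They also asked whether a random allocation can be outperformed when $km=\sqrt n$.

We show that the load grows linearly in $R$, much faster than the conjectured bound, until it reaches that of a random allocation. Our first result gives its order for every number of choices.

**Theorem 1.** *There are absolute constants $c,C>0$ with the following property. Consider $n$ balls and $n$ bins, with $2\le k\le n$ choices per ball and $m\ge2\log_2n$ bits of memory, and put*
$$\Phi=\min\Big\{1+\frac n{km}+\frac{\log\log n}{\log k},\ \frac{\log n}{\log\log n}\Big\}.$$
*Every algorithm w.h.p. creates a load of at least $c\Phi$, and there is a deterministic algorithm whose maximal load is w.h.p. at most $C\Phi$.*

In particular, a bounded load is attainable exactly when $km=\Omega(n)$ and $k\ge(\log n)^{\Omega(1)}$. With two choices, $\Theta(n/\log\log n)$ bits are necessary and sufficient to retain the load $O(\log\log n)$ of [4].

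The main part of Theorem 1 is the following lower bound. It needs no assumption on $k$ or $m$, and its second term has the sharp constant.

**Theorem 2.** *Let $c_0=e^{-16}$. For all $k,m\ge1$, every algorithm w.h.p. creates a load of at least*
$$\Big\lfloor\min\Big\{c_0\,\frac n{km},\ \frac{\log n}{\log\log n}\Big\}\Big\rfloor .$$

For example, if $km=n/\log n$ then the optimal load is $(1+o(1))\frac{\log n}{\log\log n}$, whereas both bounds in (1.1) are $o(\log\log n)$.

### 1.1. Comparison with a random allocation

With slightly less memory, the choices do not help even in the lower order terms. Write $\mathrm{Max}$ for the maximal load of the algorithm, and $\mathrm{Max}^\circ$ for that of $n$ independent uniform balls.

**Theorem 3.** *If $m\ge\log n$ and $km\le n/\log^5n$, then*
$$\mathbb P(\mathrm{Max}\le h)\le\mathbb P(\mathrm{Max}^\circ\le h)+o(1),$$
*uniformly over all algorithms and all integers $h$.*

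Thus, in this range, always taking the first offer is asymptotically optimal in the sense of stochastic domination. In particular, the answer to the question about $km=\sqrt n$ is negative.

### 1.2. Algorithms with advice

The bounds (1.1) were proved in a relaxed model. A *strategy* is a distribution $\mu$ on $[n]$ with $\|\mu\|_\infty\le k/n$. An *advice algorithm* has a fixed pool of at most $2^m$ strategies. Before each round it inspects the whole history and selects one of them, and the ball is then placed according to that strategy. In this model the bound conjectured in [1] is the right answer.

**Theorem 4.** *Suppose that $R=n/(km)\to\infty$.*

*(i) Every advice algorithm w.h.p. creates a load of at least $\lfloor\log R/\log\log R\rfloor$.*

*(ii) If $k\ge2$ and $m\ge\log^2n$, there is an advice algorithm whose maximal load is w.h.p. at most $(1+o(1))\log R/\log\log R$.*

Consequently, no argument that is valid for advice algorithms can prove the lower bounds in Theorems 1–3.

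### 1.3. The model and the range of parameters

An algorithm is a possibly randomized automaton with at most $2^m$ states and a fixed initial state $S_0$. In round $t$ it sees its state $S_{t-1}$ and $k$ independent uniform bins, the *offers*. It selects an offer $J_t$ and a new state $S_t$.

Our lower bounds use only two properties:

- Given the past, the law of $(J_t,S_t)$ depends only on $t$ and $S_{t-1}$.
- The conditional law $Q_t$ of $J_t$ satisfies $\|Q_t\|_\infty\le k/n$.

Hence they remain valid if the round number is supplied for free, or if the offers are drawn without repetition. By conditioning, they also allow a free read-only random string. The algorithm of Theorem 1 counts the rounds within its own $m$ bits.

The integers $k$ and $m$ may depend on $n$ arbitrarily, and $n$ is assumed to be large. Logarithms are natural unless a base is shown, and $0^0=1$.

We use Chernoff's bounds in the following form. If $Z$ is a sum of independent variables in $[0,1]$, then $\mathbb P(Z\ge2u)\le e^{-u/3}$ when $\mathbb EZ\le u$, and $\mathbb P(Z\le u/2)\le e^{-u/8}$ when $\mathbb EZ\ge u$. By stochastic domination, these also apply to sums of indicators whose conditional probabilities are bounded accordingly.

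### 1.4. Main techniques

We cut time into phases and condition on the memory states between them. This makes the phases independent, at a cost of $m$ bits of information per phase. It is the step that has no analogue for advice algorithms.

The conditioning can correlate the balls within a phase. This matters, because the events we seek may have probability as small as $n^{-1+o(1)}$ per bin. We therefore split the law of each phase further, repeatedly removing the exponential tilt with the largest normalizing constant. Maximality gives each piece a Poisson-type bound on its Laplace transform, and a supermartingale then compares the loads with sums of independent variables. Two different families of tilts yield Theorems 2 and 3.

The algorithm places most balls using a hierarchy of moving windows, and balances the rest using counters that decrease periodically. For Theorem 4(i), we approximate the sum of all strategies used during a run by a sample of $O(k\log R)$ of them.

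### 1.5. Related work

Apart from [1], the closest work is that of Benjamini and Makarychev [5]. For $k=2$ and $m=n^{1-\delta}$ they proved a lower bound of $\frac{\delta\log n}{2\log\log n}$, and showed that it is tight up to a constant factor for two-choice algorithms that receive $m$ bits of advice before each round. They also observed that grouping the bins gives load $O(\log\log n)$ with $o(n)$ bits. We know of no later improvement of (1.1). The collision bound of [1] was recently adapted to function inversion by Sieradzki [11].

Conditioning on memory states is the rectangle argument familiar from streaming lower bounds [2]. The linear dependence on $R$ was suggested to us by the small-error bound for "mostly set disjointness" of Kamath, Price and Woodruff [9]. Our decomposition is in the spirit of those of Göös et al. [8] and Eldan [6], and Lemma 3.2(i) is a one-sided form of entropic independence (see [3]). We use no theorem from these papers.

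The windows in Section 4.1 are a clock-driven variant of the arrays of [1]. Section 4.2 uses the grouping of [5], the layered induction of [4] and the unary encoding of [1]. The sampling in Section 6 is Maurey's empirical method [10].

### 1.6. Organization

Section 2 contains the decomposition. Section 3 proves Theorem 2 and the lower bound in Theorem 1, and Section 4 proves the upper bound. Theorems 3 and 4 are proved in Sections 5 and 6. Section 7 lists open problems.

## 2. A decomposition into independent phases

Fix an algorithm and an integer $T\le n$. Divide the first $KT$ rounds into $K=\lfloor n/T\rfloor$ *phases* of $T$ rounds each. The remaining rounds can only increase the loads, and we ignore them.

The *transcript* of a phase consists of its initial state and the pairs $(J_t,S_t)$ of its rounds. It takes finitely many values, and it determines $Q_t$ for each round of the phase. Let $\mathbb P_{j,s}$ be the law of the transcript of phase $j$ when the phase starts from state $s$.

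A *family of weights* on a finite set $\Omega$ is a family of functions $L_\xi:\Omega\to[0,\infty)$, depending continuously on a parameter $\xi$ in a compact set, one of which is identically $1$.

**Proposition 2.1.** *Let $0<\delta<1$, and for each phase fix a family of weights on its transcripts. On an extension of the probability space there is a finite $\sigma$-field $\mathcal G$ that determines the initial state $s_j$ of every phase $j$, declares each phase good or bad, and has the following properties.*

*(a) Given $\mathcal G$, the transcripts are independent. Denote their conditional laws by $\nu_1,\dots,\nu_K$.*

*(b) For every $B\subset[K]$, the probability that all phases in $B$ are bad is at most $\delta^{|B|}$.*

*(c) Every good phase $j$ has a $\mathcal G$-measurable parameter $\xi_j$ such that*
$$\nu_j(\omega)\le2^m\delta^{-1}L_{\xi_j}(\omega)\,\mathbb P_{j,s_j}(\omega)\qquad\text{for all }\omega,\tag{2.1}$$
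$$\mathbb E_{\nu_j}\big[L_\xi/L_{\xi_j}\big]\le1\qquad\text{for all }\xi.\tag{2.2}$$

By (2.1), the denominator in (2.2) is $\nu_j$-almost surely positive. The proof rests on the following lemma.

**Lemma 2.2.** *Let $\mu$ be a finite measure on a finite set $\Omega$, let $(L_\xi)$ be a family of weights, and let $\beta>0$. Then $\mu$ is the sum of a measure of mass at most $\beta$ and finitely many positive multiples of probability measures $\nu$, each of which has a parameter $\xi$ with*
$$\nu\le\beta^{-1}L_\xi\,\mu\qquad\text{and}\qquad\mathbb E_\nu[L_{\xi'}/L_\xi]\le1\ \text{ for all }\xi'.$$

*Proof.* Start with the remainder $\mu'=\mu$. While $\mu'(\Omega)>\beta$, choose $\xi$ to maximize
$$Z(\xi)=\sum_\omega L_\xi(\omega)\mu'(\omega),$$
and put $\nu=L_\xi\mu'/Z(\xi)$. One of the weights is identically $1$, so $Z(\xi)\ge\mu'(\Omega)>\beta$. This gives the first inequality. The second follows from
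$$\mathbb E_\nu[L_{\xi'}/L_\xi]\le Z(\xi')/Z(\xi)\le1.$$
Now subtract from $\mu'$ the largest multiple of $\nu$ that leaves it nonnegative. This strictly shrinks the support of $\mu'$, so the procedure terminates. ∎

*Proof of Proposition 2.1.* For each phase $j$ and states $s,s'$, apply Lemma 2.2 with $\beta=2^{-m}\delta$ to the restriction of $\mathbb P_{j,s}$ to the transcripts that end in $s'$. Summing over $s'$ expresses $\mathbb P_{j,s}$ as a finite mixture of probability measures, each with a deterministic final state. Call the normalized remainders bad and the other components good. The bad components have total weight at most $\delta$, and the good ones satisfy (2.1) and (2.2).

We may generate each phase by first drawing a component and then drawing a transcript from it. The mixture for phase $j+1$ depends only on the final state of phase $j$, which is already determined by the component of phase $j$. Hence we may draw all $K$ components first, and then draw the $K$ transcripts independently.

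Let $\mathcal G$ be generated by the components. Then (a) and (c) hold. Each component is bad with conditional probability at most $\delta$ given the earlier ones, which gives (b). ∎

In what follows, $X_{ij}$ is the number of balls placed in bin $i$ during phase $j$, and $N_{ij}=X_{i1}+\dots+X_{ij}$. We omit $j$ when discussing a single phase.

## 3. Lower bounds on the load

We prove a stronger form of Theorem 2, which counts the balls that land at height $q$ or more.

**Theorem 3.1.** *Let $q$ be an integer with $1\le q\le c_0n/(km)$, and put $u=n(256q)^{-q}$. For every algorithm, the final loads $N(1),\dots,N(n)$ satisfy*
$$\mathbb P\Big(\sum_i(N(i)-q+1)_+\le\frac u2\Big)\le\exp\Big(-\frac u{2\log n}\Big)+e^{-n/4}.$$

To deduce Theorem 2, put $\ell=\frac{\log n}{\log\log n}$. For $1\le q\le\ell$ and large $n$,
$$(256q)^q\le(256\ell)^\ell=n\Big(\frac{256}{\log\log n}\Big)^\ell\le ne^{-\ell}.$$
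Thus $u/\log n\ge e^\ell/\log n\to\infty$, and w.h.p. some bin has load at least $q$.

*Proof of Theorem 3.1.* Put $\theta=1/(64q)$ and $\lambda=\log n$. Apply Proposition 2.1 with $T=m$, $\delta=e^{-3m}$ and the weights
$$L_p=\Big[e^{\,m-\sum_ip_i}\prod_i\Big(\frac{np_i}m\Big)^{X_i}\Big]^{1/\lambda},\qquad p\in[0,\theta]^n.$$
The hypothesis gives $m/n\le\theta$, and the constant vector $p\equiv m/n$ has $L_p\equiv1$. Since $\sum_iX_i=m$ and $e\theta\le1$, we always have $L_p\le(en\theta/m)^{m/\lambda}\le e^m$. By (2.1), a good phase therefore satisfies
$$\nu_j\le e^{5m}\,\mathbb P_{j,s_j}.\tag{3.1}$$

The next lemma says that a good phase hits the bins at least at rates comparable to its parameter, and that these rates account for a constant fraction of its balls.

**Lemma 3.2.** *Consider a good phase with law $\nu$ and parameter $p$.*

*(i) For every $g\in[0,1]^n$,*
$$\mathbb E_\nu\exp\Big(-\frac1\lambda\sum_ig_iX_i\Big)\le\exp\Big(-\frac1{2\lambda}\sum_ig_ip_i\Big).$$

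*(ii) $\sum_ip_i\ge m/4$.*

*Proof.* For (i), take $p_i'=p_ie^{-g_i}$. Then, $\nu$-almost surely,
$$\frac{L_{p'}}{L_p}=\exp\Big(\frac1\lambda\sum_i\big[p_i(1-e^{-g_i})-g_iX_i\big]\Big).$$
Now use (2.2) and $1-e^{-g_i}\ge g_i/2$.

For (ii), we first show that $\mathbb E_\nu X_i\le p_i$ whenever $p_i<\theta$. If $p_i=0$, then $X_i=0$ almost surely by (2.1). Otherwise, multiply the single coordinate $p_i$ by $e^x$ for a small $x>0$. By (2.2) and Jensen's inequality, $x\,\mathbb E_\nu X_i\le p_i(e^x-1)$. Letting $x\downarrow0$ gives the assertion.

Suppose that $\sum_ip_i<m/4$, and let $H=\{i:p_i=\theta\}$. Then $|H|\le16qm$, and under $\nu$ the expected number of balls outside $H$ is less than $m/4$. Let $E$ be the event that at least $m/2$ balls of the phase land in $H$. Markov's inequality gives $\nu(E)\ge1/2$.

Under $\mathbb P_{j,s_j}$, each ball lands in $H$ with conditional probability at most $k|H|/n\le16c_0$. Hence $\mathbb P_{j,s_j}(E)\le2^m(16c_0)^{m/2}$, and (3.1) gives
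$$\nu(E)\le\big(8e^5\sqrt{c_0}\big)^m=(8e^{-3})^m<\tfrac12,$$
a contradiction. ∎

Since $mK\ge n/2$, the probability that at least half of the phases are bad is at most $2^Ke^{-3mK/2}\le e^{-n/4}$. From now on, condition on an atom of $\mathcal G$ on which at least half of the phases are good.

Let $(p_{ij})_i$ be the parameter of phase $j$ if it is good, and put $p_{ij}=0$ if it is bad. Lemma 3.2(i) then holds for all phases, and
$$0\le p_{ij}\le\theta,\qquad\sum_{i,j}p_{ij}\ge\frac K2\cdot\frac m4\ge\frac n{16}.\tag{3.2}$$

We compare the process with auxiliary independent Bernoulli variables $Y_{ij}$ with means $p_{ij}/2$. For $0\le j\le K$ define
$$f_{ij}(x)=\mathbb E\Big(x+\sum_{j'>j}Y_{ij'}-q+1\Big)_+,\qquad U_j=\sum_if_{ij}(N_{ij}).$$

**Claim 3.3.** *The sequence $e^{-U_j/\lambda}$ is a supermartingale.*

*Proof.* Each $f_{ij}$ is convex, its increments lie in $[0,1]$, and
$$f_{i,j-1}(x)=f_{ij}(x)+\tfrac12p_{ij}\big(f_{ij}(x+1)-f_{ij}(x)\big).$$
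Put $g_i=f_{ij}(N_{i,j-1}+1)-f_{ij}(N_{i,j-1})$. By convexity,
$$U_j-U_{j-1}\ge\sum_ig_iX_{ij}-\tfrac12\sum_ig_ip_{ij}.$$
The vector $g$ is determined by the first $j-1$ transcripts, and the $j$th transcript is independent of them. The claim follows from Lemma 3.2(i). ∎

**Claim 3.4.** *$U_0\ge u$.*

*Proof.* Fix a bin $i$. Greedily form disjoint groups of phases, each with $\sum_jp_{ij}\in[\theta,2\theta)$, until the remaining sum is less than $\theta$. Arrange these groups into as many disjoint *bundles* of $q$ groups as possible, and let $b_i$ be the number of bundles.

Each bundle has total sum less than $2q\theta=1/32$, and the same is true of the set of phases outside the bundles. Hence $\sum_jp_{ij}\le(b_i+1)/32$, and (3.2) gives $\sum_ib_i\ge n$.

Call a bundle *full* if each of its groups contains a phase $j$ with $Y_{ij}=1$. This has probability at least
$$(1-e^{-\theta/2})^q\ge(\theta/4)^q=(256q)^{-q}.$$
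The quantity $(\sum_jY_{ij}-q+1)_+$ is at least the number of full bundles of bin $i$. Taking expectations and summing over $i$ proves the claim. ∎

By the two claims and Markov's inequality, the conditional probability that $U_K\le u/2$ is at most $e^{-u/(2\lambda)}$. Since $U_K=\sum_i(N_{iK}-q+1)_+$, Theorem 3.1 follows. ∎

### 3.1. Proof of the lower bound in Theorem 1

The term $\frac{\log\log n}{\log k}$ is the bound of [4] for unlimited memory. We recall the argument because we need it uniformly in $k$.

Let $\gamma_0=1$ and $\gamma_a=2^{-a-2}(\gamma_{a-1}/2)^k$. Induction gives $\log_2(1/\gamma_a)\le(3k)^a$. Thus $\gamma_an\ge n^{0.3}$ for all $a\le a_0=\lfloor\log\log n/\log(3k)\rfloor$.

Consider consecutive stages $a=1,\dots,a_0$, where stage $a$ has $\lfloor2^{-a}n\rfloor$ rounds. Suppose that stage $a$ starts with a set $A$ of at least $\gamma_{a-1}n$ bins of load at least $a-1$. While fewer than $\gamma_an$ bins of $A$ have been hit in this stage, all $k$ offers lie in the part of $A$ not yet hit with probability at least $(\gamma_{a-1}/2)^k$. This probability times the length of the stage is at least $2\gamma_an$.

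So, except with probability $e^{-\gamma_an/4}$, the stage ends with at least $\gamma_an$ bins of load at least $a$. Hence the maximal load is w.h.p. at least $a_0$. Together with Theorem 2 and the trivial bound $1$, this gives a load of at least $c\Phi$. ∎

## 4. An algorithm with optimal load

Always taking the first offer gives load $O(\frac{\log n}{\log\log n})$ w.h.p. It therefore suffices to achieve $O(1+R+\frac{\log\log n}{\log k})$ when $R\le\log n$.

If $R<1$, first discard offers so that $k\le n/\lceil2\log_2n\rceil$, and then discard memory so that $m\le n/k$, discarding as little as possible each time. This leaves $1\le R\le2$ and $m\ge2\log_2n$, and changes the target by at most a constant factor. We may thus assume that
$$1\le R\le\log n.$$

The algorithm keeps the round number, using at most $m/2+1$ bits. It has two stages, which use at most $m/8$ and $m/4$ further bits.

Set $A=200$ and $k_0=48A$. If $k\ge k_0$, the first stage sees the first $\kappa=\lfloor k/2\rfloor$ offers, and a ball that it does not place passes to the second stage with the other $d=k-\kappa$ offers. If $k<k_0$, every ball passes directly to the second stage, and $d=k$.

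### 4.1. First stage: moving windows

Suppose that $k\ge k_0$. Let $n'$ and $b$ be the largest powers of two with $n'\le n$ and $b\le m/8$. Let $w$ be the smallest power of two with $w\ge An/\kappa$. Then
$$b\ge\tfrac16\log n,\qquad w\le6An/k,\qquad1\le w/b=O(R).$$
Let $D$ be the largest integer with $2^D\le b/2$ and $4^Dw\le n'$. The choice of $k_0$ ensures that $D\ge1$.

**Window algorithm.**

1. Reserve disjoint regions of $2^{-j}n'$ bins for the *levels* $j=1,\dots,D$. Divide region $j$ into *windows* of $2^jw$ bins, and each window into $b_j=2^{-j}b$ equal *cells*.
2. At level $j$, divide time into *epochs* of $\tau_j=4^{j-2}b$ rounds. One window is active in each epoch, in cyclic order. Keep one mark for each of its cells, and clear the marks when an epoch begins.
3. Given a ball, find the least $j$ for which one of its first $\kappa$ offers lies in an unmarked cell of the active window of level $j$. Place the ball in that bin and mark the cell. If there is no such $j$, pass the ball to the second stage.

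The round number determines the active windows, so this stage stores only $\sum_jb_j\le m/8$ bits. A bin receives at most one ball in each epoch in which its window is active. Level $j$ has $n'/(4^jw)$ windows, so the load created by this stage is at most
$$\Big\lceil\frac n{\tau_j}\cdot\frac{4^jw}{n'}\Big\rceil\le\frac{32w}b=O(R).\tag{4.1}$$

**Lemma 4.1.** *If $k\ge4\log^2n$, then w.h.p. no ball reaches the second stage. Otherwise, w.h.p. at most $k_0n/k$ balls reach it.*

*Proof.* The case $k<k_0$ is trivial. Call a level *crowded* if more than half of its active cells are marked, and stop the process when a level first becomes crowded. Until then, a ball finds no unmarked cell at level $j$ with conditional probability at most
$$(1-2^{j-1}w/n)^\kappa\le\exp(-A2^{j-1}).\tag{4.2}$$

Level $1$ is never crowded, since $\tau_1=b_1/2$. For $j\ge2$, apply (4.2) to level $j-1$. The probability that at least $b_j/2$ balls of a given epoch reach level $j$ in the stopped process is at most
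$$\binom{\tau_j}{b_j/2}e^{-A2^{j-2}b_j/2}\le\big(8^je^{-A2^{j-2}}\big)^{b_j/2}\le e^{-Ab/16}\le n^{-2},$$
where we used $8^j\le e^{A2^{j-3}}$. By a union bound over levels and epochs, w.h.p. the process is never stopped.

By the maximality of $D$, either $2^D=b/2$ or $4^D>n/(8w)\ge k/(48A)$. Hence the bound (4.2) for $j=D$ is at most $\max\{n^{-2},e^{-\sqrt k}\}$. For $k\ge4\log^2n$ this equals $n^{-2}$, and a union bound applies. For smaller $k$ it is at most $1/k$, so w.h.p. at most $2n/k$ balls pass. ∎

### 4.2. Second stage: decreasing counters

This stage is needed only when $k<4\log^2n$, in which case $n/(4\log^3n)\le m\le n$. For larger $k$, any ball that passes is placed in its first offer.

The first stage never examines the last $d$ offers. Given its entire run, these offers are still independent and uniform. Put $g=\lceil16n/m\rceil$ and $M=n/g$, so that $m/17\le M\le m/16$.

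**Counter algorithm.**

1. Partition the bins into $\lceil M\rceil$ *groups* of size at most $g$. Each group has a counter, initially $0$.
2. Among the $d$ offers, place the ball in one whose group has the smallest counter, and increase that counter by $1$.
3. After each *batch* of $\lfloor M/4\rfloor$ balls handled by this stage, decrease every positive counter by $1$.

By Lemma 4.1, there are w.h.p. $O(n/(kM))=O(R)$ batches. The number of balls that this stage places in a group is at most its counter plus the number of batches.

**Lemma 4.2.** *W.h.p., throughout the first $O(\log n)$ batches, every counter is $O(1+\frac{\log\log n}{\log k})$ and the counters sum to at most $M$.*

*Proof.* For $a\ge1$ let
$$\beta_a=\max\{2^{-d^{a-1}},\,2^{-a}M^{-2/3}\}.$$
Then $\beta_1=1/2$ and $\beta_a^d\le\beta_{a+1}\le\beta_a/2$. Let $a_*$ be the least $a$ with $2^{-d^{a-1}}\le M^{-2/3}$. Since $d\ge\max\{2,k/2\}$,
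$$a_*\le2+\log_d\log_2M=O\Big(1+\frac{\log\log n}{\log k}\Big).$$
Also $\beta_{a_*}\le M^{-2/3}$, and $\beta_aM\ge M^{1/4}$ for $a\le a_*$.

Let $H_a$ be the number of counters that are at least $a$. Suppose that a batch starts with
$$H_a\le\beta_{a+1}M\ \text{ for all }a\ge1,\qquad H_{a_*}=0.\tag{4.3}$$
We show that, with probability $1-O(M^{-1/3})$, throughout the batch
$$H_a\le\beta_aM\ \text{ for all }a\ge1,\qquad H_{a_*+1}=0.\tag{4.4}$$

First, $H_1\le\beta_2M+M/4\le\beta_1M$. Next, a ball increases $H_{a+1}$ only if all $d$ of its offers have counters at least $a$. While $H_a\le\beta_aM$, this has conditional probability at most $\beta_a^d\le\beta_{a+1}$.

For $a<a_*$, there are therefore at most $\beta_{a+1}M/2$ such increases, except with probability $\exp(-M^{1/4}/12)$. Together with the initial value $H_{a+1}\le\beta_{a+2}M\le\beta_{a+1}M/2$, this carries the bound in (4.4) from $a$ to $a+1$. For $a=a_*$, the probability of even one increase is at most $M\beta_{a_*}^2\le M^{-1/3}$. This proves (4.4).

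Condition (4.3) holds initially, and the decrement at the end of a batch turns (4.4) into (4.3). So w.h.p. (4.4) holds in all the batches. It bounds every counter by $a_*$, and it bounds their sum by $\sum_aH_a\le M$. ∎

### 4.3. Proof of the upper bound in Theorem 1

Written in unary with separators, counters with sum at most $M$ occupy at most $2M+1$ bits. The position in the batch takes $O(\log n)=o(m)$ more, so the second stage fits in $m/4$ bits. If the sum ever exceeds $M$, the algorithm resets the counters; w.h.p. this does not happen.

The total memory is at most $m$. By (4.1) and Lemmas 4.1 and 4.2, the load is w.h.p. $O(1+R+\frac{\log\log n}{\log k})$. ∎

## 5. A sharp comparison with random allocation

In this section we prove Theorem 3. The argument of Section 3 loses a constant factor in the rate at which the bins are hit. With longer phases and different weights, we lose only a factor $1-O(1/\log n)$.

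Set
$$\varepsilon=\frac1{\log n},\qquad\theta=\varepsilon^3,\qquad T=\lfloor m/\varepsilon^2\rfloor,\qquad\delta=n^{-2}.$$
The hypotheses give $Tk/n\le\theta$, $KT\ge(1-\varepsilon)n$ and $2^m\delta^{-1}\le e^{3m}$.

For a given phase, let $\Lambda_i=\sum_tQ_t(i)$, where the sum is over its rounds. This is a function of the transcript, and $\Lambda_i\le\theta$. Apply Proposition 2.1 with
$$L_z=\prod_iz_i^{X_i}e^{(1-z_i)\Lambda_i},\qquad z\in[0,1]^n.$$
The vector $z\equiv1$ has weight identically $1$. For a good phase with parameter $z$, put $W_i=z_i\Lambda_i\in[0,\theta]$.

**Lemma 5.1.** *Consider a good phase with law $\nu$.*

*(i) $\mathbb E_\nu\prod_iy_i^{X_i}e^{(1-y_i)W_i}\le1$ for every $y\in[0,1]^n$.*

*(ii) $\mathbb E_\nu\sum_iW_i\ge(1-3\varepsilon)T$.*

*Proof.* Part (i) is (2.2) for the parameter $(y_iz_i)_i$.

For (ii), let $x_t=\sum_iz_iQ_t(i)\in[0,1]$ and $\Delta=\frac12\sum_t(1-x_t)^2$. Then
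$$L_ze^\Delta=\prod_tz_{J_t}\exp\big(1-x_t+\tfrac12(1-x_t)^2\big).$$
Under $\mathbb P_{j,s_j}$, the variable $x_t$ is the conditional mean of $z_{J_t}$ given the earlier rounds. Since $xe^{1-x+(1-x)^2/2}\le1$ on $[0,1]$, the product has mean at most $1$ under this law.

By (2.1), $\mathbb E_\nu e^\Delta\le e^{3m}$, and so $\mathbb E_\nu\Delta\le3m$. The Cauchy–Schwarz inequality now gives
$$T-\mathbb E_\nu\sum_iW_i=\mathbb E_\nu\sum_t(1-x_t)\le\sqrt{6mT}\le3\varepsilon T.\qquad∎$$

For $\rho\ge0$ and an integer $a$, let $F(\rho,a)=\mathbb P(\mathrm{Poisson}(\rho)\le a)$. For $a\ge0$, let $y(\rho,a)=F(\rho,a-1)/F(\rho,a)$.

**Claim 5.2.** *Let $a\ge0$ and $y=y(\rho,a)$. For all integers $x\ge0$ and reals $w\ge0$,*
$$F(\rho,a-x)\le F(\rho,a)\,y^x,\qquad F((\rho-w)_+,a)\le F(\rho,a)\,e^{(1-y)w}.$$
*Moreover, $\log F(\cdot,a)$ is concave and decreasing.*

*Proof.* For $\rho>0$,
$$\frac1{1-y(\rho,a)}=\sum_{s=0}^a\frac{a!}{(a-s)!}\,\rho^{-s}.$$
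Thus $y(\rho,a)$ is nondecreasing in $a$ and nonincreasing in $\rho$. By continuity this extends to $\rho=0$. Monotonicity in $a$ gives the first inequality. The other assertions follow from monotonicity in $\rho$ and the identity $\partial_\rho\log F(\rho,a)=-(1-y(\rho,a))$. ∎

*Proof of Theorem 3.* We may assume that $0\le h\le2\frac{\log n}{\log\log n}$, since for larger $h$ we have $\mathbb P(\mathrm{Max}^\circ\le h)=1-o(1)$. With probability at least $1-1/n$ all phases are good. Condition on such an atom of $\mathcal G$.

Write $W_{ij}$ for the variable $W_i$ of phase $j$, and put
$$r_i=\sum_j\mathbb E_{\nu_j}W_{ij},\qquad\rho_{i0}=\big((1-\varepsilon)r_i-3\varepsilon\big)_+.$$
By Lemma 5.1(ii), $\sum_ir_i\ge(1-4\varepsilon)n$, and so $\sum_i\rho_{i0}\ge(1-8\varepsilon)n$.

For fixed $i$, the variables $W_{ij}$ are independent and lie in $[0,\theta]$. By convexity,
$$\mathbb E\exp\Big(-\frac\varepsilon\theta\sum_jW_{ij}\Big)\le\exp\Big(-\frac{(1-e^{-\varepsilon})r_i}\theta\Big)\le\exp\Big(-\frac{\varepsilon(1-\varepsilon)r_i}\theta\Big).$$
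Since $e^{-2\varepsilon^2/\theta}=n^{-2}$, Markov's inequality and a union bound show that, except with probability $1/n$,
$$\sum_jW_{ij}\ge(1-\varepsilon)r_i-2\varepsilon\qquad\text{for all }i.\tag{5.1}$$

Give each bin a clock that runs down only during the phases in which the bin receives no ball, and define
$$\rho_{ij}=\big(\rho_{i,j-1}-W_{ij}\mathbf 1_{\{X_{ij}=0\}}\big)_+,\qquad\Psi_j=\prod_iF(\rho_{ij},h-N_{ij}).$$
If $\Psi_{j-1}=0$, then $\Psi_j=0$. Otherwise put $y_i=y(\rho_{i,j-1},h-N_{i,j-1})$. Apply the first inequality of Claim 5.2 to the bins with $X_{ij}\ge1$, and the second to the other bins. This gives
$$\Psi_j\le\Psi_{j-1}\prod_iy_i^{X_{ij}}e^{(1-y_i)W_{ij}}.$$
By Lemma 5.1(i) and the independence of the phases, $(\Psi_j)$ is a supermartingale. By concavity, $\Psi_0\le F(1-8\varepsilon,h)^n$.

Suppose that $\mathrm{Max}\le h$ and that (5.1) holds. Each bin is hit in at most $h$ phases, and these contribute at most $h\theta\le\varepsilon$ to the sum in (5.1). Hence $\rho_{iK}=0$ for every $i$, and $\Psi_K=1$. Applying Markov's inequality and removing the conditioning, we obtain
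$$\mathbb P(\mathrm{Max}\le h)\le F(1-8\varepsilon,h)^n+2/n.\tag{5.2}$$

It remains to compare this with a random allocation. Thinning a Poisson variable gives
$$1-F(1-8\varepsilon,h)\ge\Big(\frac{1-8\varepsilon}{1+\varepsilon}\Big)^{h+1}\big(1-F(1+\varepsilon,h)\big).$$
The first factor on the right is $1-o(1)$, because $(h+1)\varepsilon\to0$. As $(1-x)^n=e^{-nx}+o(1)$ uniformly in $x\in[0,1]$, it follows that
$$F(1-8\varepsilon,h)^n\le F(1+\varepsilon,h)^n+o(1).$$

Finally, throwing a $\mathrm{Poisson}((1+\varepsilon)n)$ number of uniform balls produces independent $\mathrm{Poisson}(1+\varepsilon)$ loads, and w.h.p. uses at least $n$ balls. Therefore $F(1+\varepsilon,h)^n\le\mathbb P(\mathrm{Max}^\circ\le h)+o(1)$. Together with (5.2), this proves the theorem. ∎

## 6. Tight bounds for allocations with advice

*Proof of Theorem 4(i).* Give each bin an independent Poisson process of rate $1$ on $(0,\infty)$, and a pointer that starts at $0$. Let $Q_t$ be the strategy selected in round $t$. During this round, move the pointer of each bin $i$ at speed $Q_t(i)$, until some pointer reaches a new point of its process. Put the ball in that bin.

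By memorylessness, the chosen bin has conditional law $Q_t$, and the durations $\eta_t$ of the rounds are independent exponential variables of mean $1$. The final position of pointer $i$ is $\Lambda(i)=\sum_t\eta_tQ_t(i)$, and the load of bin $i$ is the number of its points in $(0,\Lambda(i)]$. W.h.p. the total duration $\Sigma=\sum_t\eta_t$ is at least $n/2$.

Let $q=\lfloor\log R/\log\log R\rfloor$. For an integer $a\ge1$, the *slot* $(i,a)$ is the interval $(\frac{a-1}8,\frac a8]$ of bin $i$. Call it *heavy* if it contains at least $q$ points, and *traversed* if $\Lambda(i)\ge a/8$. We must find a heavy traversed slot.

The slots are heavy independently, each with the same probability $\pi\ge e^{-1/8}(8q)^{-q}$. Since $(8q)^q\le R\,(8/\log\log R)^{\log R/\log\log R}$, we have
$$\pi R/\log R\to\infty.\tag{6.1}$$

Let $s=\lceil24k\log R\rceil$. For a sequence $\sigma=(\mu_1,\dots,\mu_s)$ of strategies from the pool, define
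$$f_\sigma=\frac ns\sum_{v=1}^s\mu_v,\qquad B_\sigma=\{(i,a):1\le a\le2f_\sigma(i)\}.$$
As $\sum_if_\sigma(i)=n$, we have $|B_\sigma|\ge n$. So $B_\sigma$ contains at least $n\pi/2$ heavy slots, except with probability $e^{-n\pi/8}$.

The number of sequences is at most $2^{ms}=\exp(O(n\log R/R))$. By (6.1) this is $e^{o(n\pi)}$, and $n\pi\ge R\pi\to\infty$. Hence w.h.p. *every* $B_\sigma$ contains at least $n\pi/2$ heavy slots.

Fix an outcome for which this holds and $\Sigma\ge n/2$. Choose $\mu_1,\dots,\mu_s$ independently, each by selecting a round $t$ with probability $\eta_t/\Sigma$ and taking $Q_t$. Then $f_\sigma(i)$ is a sum of independent terms in $[0,k/s]$, and its mean is $n\Lambda(i)/\Sigma\le2\Lambda(i)$. If the slot $(i,a)$ is not traversed, this mean is less than $a/4$, and therefore
$$\mathbb P\big((i,a)\in B_\sigma\big)\le e^{-as/(12k)}\le R^{-2a}.$$
Summing over $i$ and $a$, we find a $\sigma$ for which $B_\sigma$ has at most $2n/R^2<n\pi/2$ slots that are not traversed. One of its heavy slots is therefore traversed. ∎

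The upper bound uses the advice to list the bins that are already full, as in [5], but only within a moving block.

*Proof of Theorem 4(ii).* Fix $\varepsilon>0$, and set
$$q=\Big\lceil(1+\varepsilon)\frac{\log R}{\log\log R}\Big\rceil,\qquad w=\Big\lceil\frac{2n}k\Big\rceil,\qquad a=\Big\lfloor\frac m{4\log R}\Big\rfloor.$$
Then $\frac15\log n\le a\le w/2$, $w\le n$ and $w/a=O(R\log R)$.

Partition the bins into blocks with sizes in $[w,2w)$, and devote $|B|$ consecutive rounds to each block $B$. In these rounds, use the uniform distribution on $B\setminus H$, where $H$ is the set of bins of $B$ that already have load $q$. If $|H|$ reaches $a$, declare failure and keep the last strategy from then on. In the absence of failure, the maximal load is at most $q$.

Each of these distributions gives a bin probability at most $2/|B|\le k/n$, so it is a strategy. Their number is at most
$$n(2ew/a)^a\le nR^{2a}\le ne^{m/2}\le2^m.$$

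Failure in block $B$ requires $a$ bins to receive $q$ balls each. A union bound over these bins and the corresponding rounds bounds its probability by
$$\binom{|B|}a\binom{|B|}q^a\Big(\frac2{|B|}\Big)^{qa}\le\Big(\frac{e|B|}a\cdot\frac{2^q}{q!}\Big)^a\le R^{-(\varepsilon-o(1))a}=n^{-\omega(1)}.$$
Thus w.h.p. no block fails. Letting $\varepsilon$ tend to $0$ slowly completes the proof. ∎

## 7. Concluding remarks and open problems

- Theorem 1 does not identify the leading constant in the range $1+\frac{\log\log n}{\log k}\ll R\ll\frac{\log n}{\log\log n}$, and we have not optimized $c_0$. If also $k\to\infty$, is the optimal load in this range $(\alpha+o(1))R$ for an absolute constant $\alpha$?

- By Theorem 1, the exponent $5$ in Theorem 3 cannot be replaced by any number smaller than $1$. The optimal exponent remains open.

- With $q=2$, Theorem 3.1 recovers the result of [1] that $n$ balls produce $\Omega(n)$ collisions when $km/n$ is a small constant. The question from [1] of whether perfect allocation has a sharp threshold in $km/n$ is not settled here.
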